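\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\av}{\boldsymbol{a}}
\newcommand{\bv}{\boldsymbol{b}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\zv}{\boldsymbol{z}}
\newcommand{\sh}{\boldsymbol{\xi}}
\newcommand{\Bm}{\boldsymbol{B}}
\newcommand{\Fm}{\boldsymbol{F}}
\newcommand{\Gm}{\boldsymbol{G}}
\newcommand{\Hm}{\boldsymbol{H}}
\newcommand{\Id}{\boldsymbol{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\dM}{d_{\text{m}}}
\newcommand{\rM}{R_{\text{m}}}
\newcommand{\cond}{\,\vert\,}
\DeclareMathOperator{\round}{round}

\begin{document}

\title{A Simple Proof of the DoF Region of Heterogeneous Parallel
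Broadcast Channels with Outdated CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Yang, \"Ozg\"ur and Goldsmith determined the degrees of freedom (DoF)
region of a two-user MIMO broadcast channel (BC) that has delayed channel
state information at the transmitter (CSIT) and runs in parallel with a
rate-limited multicast channel. We give a simpler, self-contained proof of
their theorem. Its five inequalities say that one interval is nonempty. Any
number in the interval specifies a code, so no corner points or separate
regimes have to be considered. The code sends the difference of the two
users' integer data vectors, followed by one common correction, and each
user recovers its vector exactly by rounding. For the converse, one mutual
information is bounded from above and below. The same code idea gives the
full sum DoF for $K$ users when the multicast rate is large.
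\end{abstract}

\section{Introduction}

A user of a heterogeneous network can often be reached in two ways, for
example through a multi-antenna cellular downlink and through a local access
point. Chen, Yang, \"Ozg\"ur and Goldsmith~\cite{CYOG} modeled this as a MIMO
BC with delayed CSIT in parallel with a noiseless multicast channel. Their
main theorem gives the two-user DoF region. It shows that a fast enough
multicast channel removes the whole sum DoF loss caused by the delay.

The achievability proof in~\cite{CYOG} overloads the BC, quantizes the
resulting interference, multicasts it, and decodes over an equivalent MIMO
channel whose noise includes the quantization error. Three time fractions,
tied by a balance equation, are tuned for five corner points in two regimes,
and time sharing fills in the region. The converse has a separate chain of
entropy bounds for each of the three types of inequality.

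In this work we prove the same theorem, for all values of the parameters,
with three simplifications.
\begin{itemize}
\item The theorem is rewritten as the existence of a single number $s$. One
code with parameter $s$ then reaches any point of the region directly.
\item The side information is expressed in the coordinates of the data. It
becomes one integer vector with the same length and range as a data vector,
and decoding is an addition followed by rounding. We need no distortion-rate
estimate, no equivalent MIMO channel and no capacity formula.
\item All five outer bounds are read off from bounds on one mutual
information, which plays the role of $s$.
\end{itemize}

The use of stale CSIT to form signals that help several users is due to
Maddah-Ali and Tse~\cite{MAT}. Multicasting quantized interference, and
chaining such transmissions from block to block, were developed
in~\cite{YKGY,YYGK}. For the BC alone, \cite{VMA} handles the dependence
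between signal and quantization error by dithered lattices and interleaving,
and \cite{KCE,HYP} give random coding treatments; these works also give
finite-SNR rates, which we do not pursue. Our code is a reformulation of the
overload-multicast strategy of~\cite{CYOG}. It borrows the modulo operation
of Tomlinson--Harashima precoding~\cite{Tom,HM}, and the use of integer
constellations with hard decisions and an outer code, as in~\cite{MGMK}. Our
converse keeps the genie of~\cite{MAT,CYOG} and the output symmetry argument
of~\cite{VV,CYOG}. No result of these papers is assumed. We use only Fano's
inequality, the maximum entropy property of the Gaussian law, and the basic
rules for mutual information~\cite{CT}.

Section~\ref{sec:model} gives the model, Section~\ref{sec:example} an
example, and Section~\ref{sec:main} the results. Achievability and the
converse are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}.
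Section~\ref{sec:K} treats $K$ users and is not needed for the main theorem.

Logarithms are to base $2$, $x^+=\max\{x,0\}$, and $\|\cdot\|$ is the
Euclidean or operator norm. Rounding and reduction modulo $q$ act separately
on the real and imaginary parts of each entry of a vector, and
$|\cdot|_\infty$ is the largest magnitude of these parts.

\section{System model}\label{sec:model}

The model is that of~\cite{CYOG}. A transmitter with $M\ge KN$ antennas has
independent uniform messages $W_1,\dots,W_K$ for $K$ users with $N$ antennas
each. User $k$ receives
\[
\yv_k[t]=\Hm_k[t]\xv[t]+\zv_k[t],
\]
where the noise vectors are i.i.d.\ $\mathcal{CN}(\mathbf 0,\Id)$ and the
input has average power at most $P$. The channel matrices have i.i.d.\
$\mathcal{CN}(0,1)$ entries, are constant over blocks of $T_c$ uses, and are
independent across users and blocks. The receivers know all of them. The
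transmitter learns the matrices of a block after the first $\gamma T_c$ uses
of that block, where $\gamma\in[0,1]$ and $\gamma T_c$ is an integer. We call
those first uses \emph{blind} and the others \emph{informed}.

In parallel, a noiseless multicast channel delivers the same
$\rM=\dM\log P$ bits per channel use to all users. The inputs of both
channels are functions of the messages and of the matrices known so far. A
DoF tuple $(d_1,\dots,d_K)$ is achievable if there are achievable rates with
$R_k/\log P\to d_k$ as $P\to\infty$.

\section{Example of the scheme}\label{sec:example}

Take $K=2$, $N=1$, $M=2$, $\gamma=1$ and $\dM=2$, and ignore noise and
rounding in this section only. User~1 wants $\av\in\mathbb C^2$ and user~2
wants $\bv\in\mathbb C^2$.

\subsubsection{Phase 1 -- send the difference}
The transmitter sends $\av-\bv$. Together, the two users could recover this
vector by a linear map of their outputs. Hence
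\begin{equation}\label{eq:shares}
\av-\bv=\sh_1+\sh_2,
\end{equation}
where the \emph{share} $\sh_k$ is computed from the output of user $k$ alone.

\subsubsection{Phase 2 -- multicast one correction}
When the CSIT arrives, the transmitter knows the shares. It multicasts the
vector obtained by rearranging \eqref{eq:shares},
\begin{equation}\label{eq:key}
\av-\sh_1=\bv+\sh_2 .
\end{equation}
User~1 adds its share and gets $\av$. User~2 subtracts its share and gets
$\bv$. Thus one blind use lets two common symbols be read differently by the
two users, and the sum DoF is $4$.

\section{Main results}\label{sec:main}

\subsection{Two-user case}

\begin{theorem}[{\cite[Theorem 1]{CYOG}}]\label{thm:main}
For $K=2$ and $M\ge 2N$, the DoF region is the set of nonnegative pairs
$(d_1,d_2)$ satisfying
\begin{align*}
d_1&\le \dM+N,\\
d_2&\le \dM+N,\\
d_1+d_2&\le \dM+2N,\\
2d_1+d_2&\le 2(\dM+N)+N(1-\gamma),\\
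d_1+2d_2&\le 2(\dM+N)+N(1-\gamma).
\end{align*}
\end{theorem}

\begin{proof}
Put
\[
c=\dM+\gamma N,\qquad e_k=d_k-(1-\gamma)N .
\]
Here $c$ is the common DoF offered by the multicast channel and the blind
uses, and $e_k$, which may be negative, is what user $k$ needs beyond zero
forcing. The five inequalities become $e_1\le c$, $e_2\le c$,
$e_1+e_2\le c+\gamma N$, $2e_1+e_2\le 2c$ and $e_1+2e_2\le 2c$. Together they
say exactly that
\begin{equation}\label{eq:interval}
\max\{0,\ e_1+e_2-c\}\ \le\ \min\{\gamma N,\ c-e_1,\ c-e_2\}.
\end{equation}
Section~\ref{sec:ach} shows that \eqref{eq:interval} is sufficient, and
Section~\ref{sec:conv} shows that it is necessary.
\end{proof}

\subsection{$K$-user case}

The method also gives the full-DoF result of~\cite{CYOG} for $K$ users. We do
not revisit the $K$-user bounds given there for smaller $\dM$.

\begin{proposition}[\cite{CYOG}]\label{prop:K}
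If $K\ge2$, $M\ge KN$ and $\dM\ge K(K-1)N\gamma$, the optimal sum DoF is
$KN+\dM$.
\end{proposition}

\begin{proof}
See Section~\ref{sec:K}.
\end{proof}

\section{Achievability for the two-user case}\label{sec:ach}

Let $s$ be any number between the two sides of \eqref{eq:interval}. We spend
a fraction $s/N$ of the time on differences. This leaves room for a common
word of $c-s$ symbols per channel use. User~1 reads the first $e_1$ of them
and user~2 the last $e_2$. The two parts overlap in at most $2s$ symbols,
which is the number that \eqref{eq:key} allows us to use twice.

To put this in integers, divide time into \emph{frames} of $n$ uses, with $n$
a multiple of $T_c$, and set
\[
m=\lceil ns/N\rceil,\qquad
\ell=\lfloor n\dM\rfloor+N(\gamma n-m),\qquad
\ell_k=\min\{\ell,\lfloor ne_k^+\rfloor\}.
\]
Since $0\le s\le\gamma N$, we have $0\le m\le\gamma n$. As $n\to\infty$ we
have $\ell/n\to c-s\ge e_k^+$, so $\ell_k/n\to e_k^+$. Moreover,
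\begin{equation}\label{eq:overlap}
\ell_1+\ell_2\le \lfloor nc\rfloor+Nm=\ell+2Nm .
\end{equation}
This is clear if some $e_k\le0$. Otherwise $\ell_1+\ell_2$ is an integer not
exceeding $n(c+s)\le nc+Nm$.

\subsection{Signaling}

Use only $2N$ transmit antennas. Let $\Hm$ be the square matrix with $\Hm_1$
above $\Hm_2$, and let $\Gm_k$ consist of the first $N$ columns of $\Hm_k$.
These matrices are almost surely invertible. Write
$\Hm^{-1}=[\Bm_1\ \Bm_2]$, so that $\Bm_1\Hm_1+\Bm_2\Hm_2=\Id$.

Let $P$ be large, let $\lambda=\log P$, and let $q$ be the largest even
integer with $4N\lambda^2q^2\le P$. A \emph{symbol} is a complex number with
real and imaginary parts in $\{0,\dots,q-1\}$. It is a \emph{data symbol} if
both parts are even. A data symbol carries $\log(q^2/4)=\log P-o(\log P)$
bits.

Every frame contains three types of uses, in fixed positions. In the table,
$\vv,\vv_1,\vv_2$ are vectors of $N$ symbols and $\av,\bv$ are vectors of
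$2N$ symbols, so $\|\xv\|^2\le P$ always. User $k$ computes
$\Fm_k\yv_k/\lambda$ and obtains the last column plus the noise
$\Fm_k\zv_k/\lambda$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
type & uses per frame & $\xv/\lambda$ & $\Fm_k$ & user $k$ obtains\\
\hline
zero forcing & $(1-\gamma)n$, informed &
$\Hm^{-1}\left[\begin{smallmatrix}\vv_1\\ \vv_2\end{smallmatrix}\right]/\|\Hm^{-1}\|$
& $\|\Hm^{-1}\|\,\Id$ & $\vv_k$\\
common & $\gamma n-m$, blind &
$\left[\begin{smallmatrix}\vv\\ \mathbf 0\end{smallmatrix}\right]$
& $\Gm_k^{-1}$ & $\vv$\\
difference & $m$, blind & $\av-\bv$ & $\Bm_k$ &
$\sh_k=\Bm_k\Hm_k(\av-\bv)$\\
\hline
\end{tabular}
\end{center}
The shares in the last row satisfy \eqref{eq:shares}. Since $q^2\le P$, the
multicast channel carries $\lfloor n\dM\rfloor$ symbols per frame. Together
with the common uses, it therefore carries a \emph{common word} of $\ell$
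symbols.

Call a frame \emph{good} if $|\Fm_k\zv_k/\lambda|_\infty<1/2$ for both users
in all its uses, and \emph{bad} otherwise. The vectors $\Fm_k\zv_k$ are almost
surely finite and depend neither on the data nor on $P$. Hence frames are bad
independently, with a probability $\varepsilon>0$ that tends to $0$ as
$P\to\infty$ with $n$ fixed.

\subsection{Sending one packet}

A \emph{packet} for user $k$ consists of $(1-\gamma)nN+\ell_k$ data symbols.
The first $(1-\gamma)nN$ of them are sent by zero forcing. The others are
assigned to the first $\ell_1$ positions of the common word if $k=1$, and to
the last $\ell_2$ positions if $k=2$. A position assigned to only one user
holds that user's data symbol, and an unassigned position holds $0$.

By \eqref{eq:overlap}, at most $2Nm$ positions are assigned to both users.
Let $\av$ and $\bv$ list the two users' data symbols for these positions. The
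transmitter sends $\av-\bv$, padded with zeros, in the $m$ difference uses of
a frame. Let $\sh_k$ now list the corresponding entries of the shares of user
$k$, so that \eqref{eq:key} holds. At the end of this frame the transmitter
knows $\sh_1$, and it fills the shared positions with the symbols
\[
\uv=\round(\av-\sh_1)\bmod q .
\]
It sends the common word and the zero-forced symbols in the next frame, whose
difference uses serve the next pair of packets.

Suppose both frames are good. Rounding gives each user its zero-forced
symbols and the common word exactly. User $k$ also has an estimate
$\hat\sh_k$ with $|\hat\sh_k-\sh_k|_\infty<1/2$. The rounding in $\uv$ adds
an error of at most $1/2$, so \eqref{eq:key} gives
\[
\uv+\hat\sh_1\equiv\av+\boldsymbol\delta_1,\qquad
\uv-\hat\sh_2\equiv\bv+\boldsymbol\delta_2\pmod q,
\qquad |\boldsymbol\delta_k|_\infty<1 .
\]
Since $\av$, $\bv$ and $q$ are even, rounding to the nearest even integer and
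reducing modulo $q$ returns $\av$ to user~1 and $\bv$ to user~2. Both packets
are thus received without error.

\subsection{Correcting the bad frames}

Send $r$ packets per user in $r+1$ frames. By the law of large numbers, with
probability tending to $1$ as $r\to\infty$, at most $2\varepsilon r$ frames
are bad. Each user then has at most $4\varepsilon r$ wrong packets.

Let $Q_k$ be the number of possible packets for user $k$. As in~\cite{Gil},
greedily choose words of $r$ packets at pairwise Hamming distance greater
than $8\varepsilon r$. Each choice excludes at most
$2^rQ_k^{8\varepsilon r}$ words, so we get at least
$2^{-r}Q_k^{(1-8\varepsilon)r}$ codewords, and this code corrects the wrong
packets. Hence the rates $R_k=\frac1n\bigl((1-8\varepsilon)\log Q_k-1\bigr)^+$
are achievable, and
\[
\lim_{n\to\infty}\lim_{P\to\infty}\frac{R_k}{\log P}
=\lim_{n\to\infty}\Bigl((1-\gamma)N+\frac{\ell_k}{n}\Bigr)
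=(1-\gamma)N+e_k^+\ \ge\ d_k .
\]
Letting $n$ grow slowly enough with $P$ and discarding any excess rate, we
achieve $(d_1,d_2)$. \hfill$\square$

\section{Converse for the two-user case}\label{sec:conv}

Let $(d_1,d_2)$ be achievable. For each $P\ge2$, take a code whose length
$n$ is a multiple of $T_c$ and is so large that the error terms in Fano's
inequality are at most $n$. Constants in $O(n)$ depend only on $M$ and $N$.
\emph{All entropies and mutual informations below are conditioned on the
collection $\Omega$ of all channel matrices.} (If the encoder is randomized,
include its seed in $\Omega$.) Write $W=(W_1,W_2)$. Given $W$ and $\Omega$,
the inputs of both channels are fixed and only the noise is random.

We first recall why a receive antenna gives at most one DoF per use. For any
set $\Tc$ of uses and any collection $C$ of messages and other outputs,
\begin{equation}\label{eq:count}
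I\bigl(W;(\yv_k[t])_{t\in\Tc}\cond C\bigr)
\le\sum_{t\in\Tc}\bigl(h(\yv_k[t])-h(\zv_k[t])\bigr)
\le|\Tc|\,N\log P+O(n).
\end{equation}
Indeed, put $g_t=\|\Hm_k[t]\|^2$ and $p_t=\E[\|\xv[t]\|^2\cond\Omega]$. The
Gaussian maximum entropy bound shows that term $t$ is at most
$N\,\E\log(1+g_tp_t)$. Since $1+g_tp_t\le P(1+g_t)(1+p_t/P)$, this is at most
$N\log P+2N\,\E[g_t+p_t/P]$. Finally, $\E g_t\le MN$ and
$\sum_t\E p_t\le nP$.

Let $U_k$ and $V_k$ be the BC outputs of user $k$ in the blind and the
informed uses, respectively. Let $Y_1$ be everything user~1 receives, namely
$U_1$, $V_1$ and the multicast bits. By \eqref{eq:count},
\begin{equation}\label{eq:cut}
I(W;Y_1)\le n(\dM+N)\log P+O(n).
\end{equation}
The proof rests on the information about $W_2$ that reaches user~1 in the
blind uses,
\[
S=I(W_2;U_1\cond W_1).
\]

\begin{lemma}[Block symmetry]\label{lem:sym}
$I(W_2;U_2\cond W_1,Y_1)\le S$.
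\end{lemma}

\begin{proof}
Let $U_k[j]$ be the part of $U_k$ in coherence block $j$, and let
$U_k^{j-1}$ be the part in earlier blocks. Then
\begin{align*}
I(W_2;U_2[j]\cond W_1,Y_1,U_2^{j-1})
&\le I(W_2;U_2[j]\cond W_1,U_1^{j-1})\\
&= I(W_2;U_1[j]\cond W_1,U_1^{j-1}).
\end{align*}
The inequality holds because $U_1^{j-1}$ is part of $Y_1$ and, given $W$ and
$\Omega$, the output $U_2[j]$ is independent of $(Y_1,U_2^{j-1})$. For the
equality, exchange the two users' matrices and noises in block $j$ only. This
preserves the joint law of messages, matrices and noises. It does not change
$W$, $U_1^{j-1}$ or the blind inputs of block $j$. So it turns $U_2[j]$ into
$U_1[j]$, while it merely reorders $\Omega$. Summing over $j$ with the chain
rule proves the lemma.
\end{proof}

Fano's inequality gives $nR_1\le I(W_1;Y_1)+n$. Revealing $W_1$ and $Y_1$ to
user~2, it also gives $nR_2\le I(W_2;Y_1,U_2,V_2\cond W_1)+n$. Since
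$I(W_1;Y_1)+I(W_2;Y_1\cond W_1)=I(W;Y_1)$ and $S\le I(W_2;Y_1\cond W_1)$, we
obtain
\begin{align*}
nR_1+S&\le I(W;Y_1)+n,\\
n(R_1+R_2)&\le I(W;Y_1)
+\underbrace{I(W_2;U_2\cond W_1,Y_1)}_{\le S\text{ by Lemma~\ref{lem:sym}}}
+\underbrace{I(W_2;V_2\cond W_1,Y_1,U_2)}_{\le(1-\gamma)nN\log P+O(n)
\text{ by \eqref{eq:count}}}+\,2n .
\end{align*}
Also $0\le S\le\gamma nN\log P+O(n)$ by \eqref{eq:count}. Put
$s=S/(n\log P)$, apply \eqref{eq:cut}, and divide by $n\log P$. Up to terms
that vanish as $P\to\infty$, these bounds read
\[
s\le c-e_1,\qquad e_1+e_2-c\le s,\qquad 0\le s\le\gamma N .
\]
Hence $\max\{0,e_1+e_2-c\}\le\min\{\gamma N,c-e_1\}$. Exchanging the users
gives the same bound with $c-e_2$, and \eqref{eq:interval} follows.
\hfill$\square$

\begin{remark}
Lemma~1 in the September 2014 version of~\cite{CYOG} applies the symmetry to
each blind use separately, in the form
$h(\yv_1[t]\cond\yv_1^{t-1},W_1)=h(\yv_2[t]\cond\yv_1^{t-1},W_1)$. This step
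can fail when $\gamma T_c\ge2$. If a vector of symbols for user~2 is repeated
within a block, the past of user~1 predicts its own next output up to noise,
but not that of user~2. Exchanging whole blocks avoids the problem and covers
every $T_c$.
\end{remark}

\section{Extension to the $K$-user case}\label{sec:K}

We now prove Proposition~\ref{prop:K}. For the upper bound, let the users
pool their outputs. Fano's inequality and $K$ applications of
\eqref{eq:count}, with $W=(W_1,\dots,W_K)$, give $\sum_k d_k\le KN+\dM$.

For achievability, use $KN$ antennas and write
$\Hm^{-1}=[\Bm_1\ \cdots\ \Bm_K]$ for the stacked matrix $\Hm$. Let $q$ be
the largest multiple of $K$ with $2K^3N\lambda^2q^2\le P$, and let data
symbols have both parts divisible by $K$. Zero-force in the informed uses as
before. In every blind use send $\lambda\sum_j\av_j$, where $\av_j$ holds
$KN$ data symbols for user $j$. The shares $\sh_k=\Bm_k\Hm_k\sum_j\av_j$
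satisfy
\[
\sum_{k=1}^K(\av_k-\sh_k)=\mathbf 0,
\]
so the last correction is determined by the others. In the next frame,
multicast $\uv_k=\round(\av_k-\sh_k)\bmod q$ for $k<K$, and let user $K$ form
$\uv_K=-\sum_{k<K}\uv_k$. If both frames are good, $\uv_k+\hat\sh_k$ equals
$\av_k$ modulo $q$ up to an error less than $(K-1)/2+1/2=K/2$. Rounding to
the nearest multiple of $K$ therefore recovers $\av_k$.

The corrections take $K(K-1)N\gamma n\le\lfloor n\dM\rfloor$ multicast
symbols per frame, and the remaining multicast symbols carry data for user~1.
The number of data symbols per frame is
\[
KN(1-\gamma)n+K^2N\gamma n+\lfloor n\dM\rfloor-K(K-1)N\gamma n
=KNn+\lfloor n\dM\rfloor .
\]
The outer code and the limits of Section~\ref{sec:ach} now give the sum DoF
$KN+\dM$. \hfill$\square$

\section{Conclusion}

The two-user DoF region is governed by one number. Spending $s\le\gamma N$
blind dimensions on differences shortens the common word from $c$ to $c-s$
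symbols per channel use, and lets $2s$ of them serve both users. Beyond zero
forcing, each user can then receive up to $c-s$ symbols and the two together
up to $c+s$. The converse shows that no code does better than this tradeoff.

\begin{thebibliography}{99}

\bibitem{CYOG} J.~Chen, S.~Yang, A.~\"Ozg\"ur, and A.~Goldsmith, ``Achieving
full DoF in heterogeneous parallel broadcast channels with outdated CSIT,''
\emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, pp.~4154--4171, 2016.
Numbering and comparisons refer to arXiv:1409.6808, Sep.~2014.

\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter
channel state information is still very useful,'' \emph{IEEE Trans. Inf.
Theory}, vol.~58, no.~7, 2012; arXiv:1010.1499.

\bibitem{YKGY} S.~Yang, M.~Kobayashi, D.~Gesbert, and X.~Yi, ``Degrees of
freedom of time correlated MISO broadcast channel with delayed CSIT,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, no.~1, 2013; arXiv:1203.2550.

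\bibitem{YYGK} X.~Yi, S.~Yang, D.~Gesbert, and M.~Kobayashi, ``The degrees of
freedom region of temporally-correlated MIMO networks with delayed CSIT,''
arXiv:1211.3322.

\bibitem{VMA} A.~Vahid, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Approximate
capacity region of the MISO broadcast channels with delayed CSIT,''
arXiv:1405.1143.

\bibitem{KCE} H.~Kim, Y.-K. Chia, and A.~El~Gamal, ``A note on broadcast
channels with stale state information at the transmitter,'' arXiv:1309.7437.

\bibitem{HYP} C.~He, S.~Yang, and P.~Piantanida, ``A novel transmission
scheme for the $K$-user broadcast channel with delayed CSIT,''
arXiv:1705.05255.

\bibitem{Tom} M.~Tomlinson, ``New automatic equaliser employing modulo
arithmetic,'' \emph{Electron. Lett.}, vol.~7, 1971.

\bibitem{HM} H.~Harashima and H.~Miyakawa, ``Matched-transmission technique
for channels with intersymbol interference,'' \emph{IEEE Trans. Commun.},
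vol.~20, no.~4, 1972.

\bibitem{MGMK} A.~S. Motahari, S.~Oveis~Gharan, M.~A. Maddah-Ali, and A.~K.
Khandani, ``Real interference alignment: Exploiting the potential of single
antenna systems,'' arXiv:0908.2282.

\bibitem{VV} C.~S. Vaze and M.~K. Varanasi, ``The degrees of freedom region
and interference alignment for the MIMO interference channel with delayed
CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012;
arXiv:1101.5809.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information
Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Gil} E.~N. Gilbert, ``A comparison of signalling alphabets,''
\emph{Bell Syst. Tech. J.}, vol.~31, no.~3, 1952.

\end{thebibliography}

\end{document}
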